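# Gröbner cones and flips of toric ideals in small codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Gröbner cones of toric ideals: in codimension $r\ge3$, every pointed rational cone of dimension $r$ occurs. We construct toric ideals of codimension four whose toric Hilbert schemes have arbitrarily many connected components. We also show that Gröbner cones of knapsack problems in four variables can have arbitrarily many facets.

## 1. Introduction

The generic Gröbner walk of Fukuda, Jensen, Lauritzen and Thomas [FJLT] moves between Gröbner cones through their facets. Their main application is to toric ideals of knapsack problems, where crossing a facet is a local operation called a *flip*. We address three questions about this geometry. Which cones occur? Where can flips lead? How many facets can a cone have?

Let $A\in\mathbb Z^{d\times n}$ satisfy $\ker A\cap\mathbb R^n_{\ge0}=\{0\}$, and put $L=\ker_{\mathbb Z}A$. Let $I_A\subset \Bbbk[X_1,\dots,X_n]$ be the toric ideal over a field $\Bbbk$. Its codimension is $r=\operatorname{rank}L$.

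For a generic cost $c$, let $S(A,c)\subset L$ be the monoid generated by the vectors $u-v$, where $X^u-X^v$ runs through the reduced Gröbner basis and $X^u$ is the leading term. Modulo its lineality space, the Gröbner cone of $c$ is the dual cone of $S(A,c)$.

The toric Hilbert scheme $\mathrm{Hilb}_A$ [PS, HS] parametrizes the *$A$-graded ideals*: those with the same multigraded Hilbert function as $I_A$. Flips extend to all monomial $A$-graded ideals. They connect these ideals if and only if $\mathrm{Hilb}_A$ is connected [MT].

### Previous results

- For $r\le2$, the scheme $\mathrm{Hilb}_A$ is smooth and irreducible, and all Gröbner cones are unimodular [GP, PS]. In general the component containing $I_A$, called the *coherent component*, need not be normal [SST].
- Santos [Sa] constructed disconnected toric Hilbert schemes in codimensions 44 and 20. I know of no earlier example in smaller codimension.
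- Sturmfels and Thomas [ST, Conjecture 6.1] conjectured that the number of facets of a Gröbner cone is bounded in terms of $r$. Hall [Ha] refuted this for $r=3$ by solving the Polygon Problem of [HMS]; I rely on the accounts in [HMS, PZ]. In those examples the number of variables tends to infinity.
- For fixed matrix size, Bárány and Scarf [BS] observed experimentally that the cones have few facets. They proved this for generic integer programs with three variables and three inequalities. A knapsack $A=(a_1,a_2,a_3,a_4)$ corresponds to three variables and four inequalities. Here Hoşten and Maclagan [HM] exhibited a cone with five facets.

### New results

**Theorem 1.** *Let $r\ge3$. A submonoid $S\subset\mathbb Z^r$ equals $S(A,c)$ for some $A$, some generic $c$ and some identification $L=\mathbb Z^r$ if and only if:*

- *$S$ is generated by finitely many primitive vectors;*
- *$S$ spans a pointed cone;*
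- *$S$ generates $\mathbb Z^r$ as a group.*

*The ideal $I_A$ can be chosen homogeneous.*

Taking $S$ to be the set of lattice points of a cone shows that **every pointed rational cone of dimension $r\ge3$, with its lattice, is a Gröbner cone in codimension $r$.** The chart of the coherent component at $\mathrm{in}_c(I_A)$ is $\operatorname{Spec}\Bbbk[S(A,c)]$ (see [SST, §4]). So the theorem also classifies these charts.

**Theorem 2.** *For every $m\ge 1$ there is a homogeneous toric ideal $I_A$ of codimension four such that $\mathrm{Hilb}_A$ has more than $2^m$ connected components. In particular, its flip graph is disconnected.*

**Theorem 3.** *For every $q$ there are positive integers $a_1,\dots,a_4\le 2^{2^{O(q)}}$ such that the toric ideal of $(a_1,a_2,a_3,a_4)$ has a Gröbner cone with at least $q$ facets.*

By the results for $r\le2$, the condition $r\ge3$ in Theorem 1 and the number of variables in Theorem 3 are optimal. I do not decide whether $\mathrm{Hilb}_A$ is always connected in codimension three, and I do not claim that the growth rate in Theorem 3 is optimal.

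## 2. Fibers and hulls

The $n$ coordinates of $\mathbb Z^n$ restrict to linear forms $b_1,\dots,b_n$ on $L$, which we call the *rows*. For $u\in\mathbb N^n$, the map $y\mapsto X^{u+y}$ identifies
$$\{y\in L: b_i(y)\ge-u_i\text{ for all }i\}$$
with the monomials of degree $Au$. These finite sets and their $L$-translates are the *fibers*.

For a finite nonempty set $Y\subset L$, define its *hull*
$$H(Y)=\{y\in L_{\mathbb R}: b(y)\ge \min_Y b\ \text{ for every row } b\}.$$
The lattice points of $H(Y)$ form the smallest fiber containing $Y$. Hulls do not change if rows are repeated or multiplied by positive numbers.

We use the standard dictionary with integer programming [St, ST]. A linear form $c$ on $L_{\mathbb R}$ is generic if it has a unique minimizer $\mathrm{opt}(F)$ on every fiber $F$. The monoid $S(A,c)$ is generated by all differences $y-\mathrm{opt}(F)$ with $y\in F$. The interior of the Gröbner cone consists of the generic forms with the same minimizers as $c$.

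**Lemma 4.** *Let $\mathcal B$ be a finite set of rational forms on a lattice $\Lambda$. Let $\Omega$ be an open convex cone of nonzero forms that contains a rational form $\tau\in\operatorname{cone}(\mathcal B)$. Then there is a homogeneous toric ideal with $L=\Lambda$ whose rows are, up to repetition and positive multiples, the forms in $\mathcal B$ and some forms in $-\Omega$.*

*Proof.* Scale the members of $\mathcal B$ to be integral. Extend a primitive form in $\Omega$ to a basis of $\Lambda^*$, and add large multiples of it to the other basis elements. This gives a basis inside $\Omega$. Append the negatives of its members to $\mathcal B$.

Let $\sigma$ be the sum of all forms chosen so far. For a large, suitably divisible $k$, append positive integer multiples of members of $\mathcal B$ with sum $k\tau$. Finally append $-(\sigma+k\tau)\in-\Omega$.

The resulting $n$ forms generate $\Lambda^*$, so they embed $\Lambda$ in $\mathbb Z^n$ as a saturated lattice $\ker_{\mathbb Z}A$. They sum to zero, so $I_A$ is homogeneous. ∎

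## 3. Proof of Theorem 1

**Necessity.** The monoid $S(A,c)$ is finitely generated, and $c$ is positive on its nonzero elements. It generates $L$, because every $z\in L$ lies in a fiber together with $0$. If $y-\mathrm{opt}(F)=kz$ with $z\in L$ and $k\ge1$, then $\mathrm{opt}(F)+z\in F$ by convexity. So primitive generators suffice.

**Sufficiency.** Let $S$ be generated by distinct primitive vectors $v_1,\dots,v_m$, and put $K=\operatorname{cone}(S)$. We will find rational rows with two properties:

**(a)** $H(0,v_i)\subset K$ for every $i$.

**(b)** For every $z\in\mathbb Z^r\setminus S$, the hull $H(0,z)$ contains a nonzero element of $-S$.

These properties suffice. By (a) we have $H(0)\subset K$, so the cone generated by the rows contains $K^\vee$. Apply Lemma 4 with $\Omega=\operatorname{int}K^\vee$. The added rows are nonnegative on $-S$, so (a) and (b) persist.

Now let $c\in\Omega$, and let $y^*$ minimize $c$ on a fiber $F$. By (b), $F\subset y^*+S$. Hence $c$ is generic and $S(A,c)\subset S$. By (a), $0$ minimizes $c$ on $H(0,v_i)$, so $v_i\in S(A,c)$.

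### The rows

Choose $o\in\operatorname{int}K$ with coordinates linearly independent over $\mathbb Q$. Put $P_i=\operatorname{span}(o,v_i)$. Since $r\ge3$ and $o$ lies in no proper rational subspace,
$$P_i\cap\mathbb Z^r=\mathbb Zv_i.\tag{1}$$
In particular, the annihilators $P_i^\perp$ are distinct hyperplanes in $o^\perp$.

For each $i$ choose a *group* of $r-1$ real forms that positively span $P_i^\perp$. We require:

- a form outside group $i$ does not vanish on $v_i$;
- any set of at most $r-1$ forms, other than a complete group, is linearly independent.

To achieve this, choose the forms one at a time, each outside finitely many proper subspaces of its $P_i^\perp$. Take the last form of each group in the relative interior of the negative of the cone spanned by the others.

Suppose $\zeta$ lies in no $P_i$. The forms vanishing at $\zeta$ lie in a space of dimension $r-2$ and include no complete group. They are therefore independent, so some $\eta$ makes all of them positive. It follows that
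$$U(\zeta)=\{w: b(w)>\min(0,b(\zeta))\text{ for all chosen forms }b\}$$
contains $\zeta/2+\delta\eta$ for small $\delta>0$. This set is open and invariant under translation by $\mathbb Ro$.

A finitely generated monoid that generates $\mathbb Z^r$ contains all lattice points in some translate of its cone. This standard fact has two consequences.

First, *$U(\zeta)$ contains a nonzero element of $-S$.* Indeed, by Kronecker's theorem it contains lattice points $u-to$ with $u$ bounded and $t$ arbitrarily large.

Second, let $|z|_o$ denote the distance from $z$ to $\mathbb Ro$. There is a constant $C$ such that
$$|z|\le C(1+|z|_o)\qquad\text{for all } z\in\mathbb Z^r\setminus(S\cup-S).\tag{2}$$

For $\varepsilon>0$, replace each form $b$ in group $i$ by a rational form $b^\varepsilon$ with
$$|b^\varepsilon-b|<\varepsilon,\qquad b^\varepsilon(v_i)=0,\qquad b^\varepsilon(o)>0.$$
These are our rows. We prove (a) and (b) for all sufficiently small $\varepsilon$.

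### Proof of (a)

Write $y\in H(0,v_i)$ as $to+\mu v_i+w$, with $w$ in a fixed complement of $P_i$. By positive spanning, some row in group $i$ satisfies $b^\varepsilon(w)\le-\kappa|w|$. Here $\kappa>0$ is independent of $w$ and of small $\varepsilon$. Since $b^\varepsilon(y)\ge0$, we obtain $t\ge0$ and $|w|\le O(\varepsilon)t$.

Some form in another group is positive on $v_i$. Its row is nonnegative on $y$, which gives $\mu\ge-O(\varepsilon)t$. Hence
$$y=\max(\mu,0)\,v_i+t\,(o+O(\varepsilon))\in K.$$

### Proof of (b)

Call $z$ *bad* if it violates (b). A bad vector lies outside $S\cup-S$, because $z\in H(0,z)$.

Suppose bad vectors exist along a sequence $\varepsilon_\nu\to0$. By (2) we can choose, for each $\nu$, a bad vector $z_\nu$ minimizing $|z_\nu|_o$. After passing to a subsequence, one of the following holds:

- $z_\nu=\zeta$ is constant;
- $|z_\nu|\to\infty$ and $z_\nu/|z_\nu|\to\zeta$.

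Suppose first that $\zeta$ lies in no $P_i$. Take a nonzero $w\in U(\zeta)\cap(-S)$. In the constant case, the strict inequalities defining $U(\zeta)$ persist under perturbation. In the unbounded case, each row either is eventually positive on $w$ or tends to $-\infty$ on $z_\nu$. In both cases $w\in H(0,z_\nu)$ for large $\nu$, a contradiction.

So $\zeta=to+\mu v_i$ for some $i$. By (1) we are in the unbounded case, and by (2) we have $\mu\neq0$. For each form $b$ outside group $i$, the value $b^{\varepsilon_\nu}(z_\nu)$ tends to infinity with the sign of $\mu b(v_i)$. The rows in group $i$ vanish on $v_i$.

If $\mu<0$, these facts give $-v_i\in H(0,z_\nu)$ for large $\nu$, a contradiction.

If $\mu>0$, they give $H(0,z_\nu-v_i)\subset H(0,z_\nu)$ for large $\nu$. Since $z_\nu-v_i\notin S$, the vector $z_\nu-v_i$ is bad. But modulo $\mathbb Ro$, the vectors $z_\nu$ tend to infinity in the direction of $v_i$. Thus $|z_\nu-v_i|_o<|z_\nu|_o$ for large $\nu$, contradicting minimality. ∎

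## 4. Proof of Theorem 2

We build a finite system of oriented vectors in $\mathbb Z^3$ in which every vector is the sum of two others. These relations will prevent any of the vectors from being flipped. A fourth coordinate then lets us extend the orientation to an $A$-graded ideal.

Orientations with no reversible edge go back to Santos [Sa]. A random choice was used for a related purpose by Liu [Li].

### 4.1 A configuration of planes

Index the vectors $u_0=(1,0)$, $u_1=(-1,1)$, $u_2=(0,-1)$ by $\mathbb F_3$. Their sum is zero, so each permutation $\pi$ of $\mathbb F_3$ defines a linear map $g_\pi$ with $g_\pi u_i=u_{\pi(i)}$. If $\pi\ne\mathrm{id}$, every fixed vector of $g_\pi$ is a multiple of some $u_i$.

In $\mathbb F_3\times\mathbb F_3^5$, consider the *triples*
$$\{(i,\pi_1(i),\dots,\pi_5(i)):i\in\mathbb F_3\},$$
where the $\pi_\nu$ are permutations. Each point lies in 32 triples, which are otherwise disjoint.

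Color the points by independent uniform signs. A point is the *minority* of a triple if both other points have the opposite color. Since $3^6(3/4)^{32}<1$, there is a coloring in which every point is the minority of some triple. Fix one.

Take $m$ disjoint copies of this colored set, and let $J$ be the set of their nonmonochromatic triples. Reversing the colors in any subset of the copies gives $2^m$ *admissible colorings*. All have the same $J$ and the same minorities.

Choose linear forms $\varphi_1,\dots,\varphi_5,\psi_1,\dots,\psi_m$ on $\mathbb R^2$. For a triple $j$ and a point $P=(i,s)$ in copy $a$, put
$$f_j=\psi_a+\sum_\nu\varphi_\nu\circ g_{\pi_\nu},\qquad 
v_P=\Big(u_i,\ \psi_a(u_i)+\sum_\nu\varphi_\nu(u_{s_\nu})\Big)\in\mathbb R^3.$$
Use coordinates $(x,y,h)$ on $\mathbb R^3$, and set
$$\beta_j=h-f_j(x,y),\qquad \Pi_j=\ker\beta_j.$$
The three vectors $v_P$ with $P\in j$ lie in $\Pi_j$ and sum to zero. For generic forms the $v_P$ are distinct. So if distinct triples $j,k$ share a point $P$, then $\Pi_j\cap\Pi_k=\mathbb Rv_P$.

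If $j,k$ are disjoint, the map $(\varphi,\psi)\mapsto f_j-f_k$ is onto $(\mathbb R^2)^*$. This is clear when they belong to different copies. Within one copy, a nonzero common kernel vector of the maps $g_{\pi_\nu}-g_{\pi'_\nu}$ would be a multiple of some $u_i$, and the triples would meet.

Thus for generic forms, $\ker(f_j-f_k)$ has irrational slope $y/x$ for every disjoint pair. These slopes avoid the set
$$\{a\pm1/W:a\in\mathbb Z,\ W\in\mathbb Z_{\ge1}\}\cup\{\infty\},$$
which is closed in the projective line. We may therefore perturb the forms to rational ones while keeping the $v_P$ distinct and the slopes outside this set. Scale the forms so that all their coefficients are even integers.

For disjoint $j,k\in J$, call the line $\Pi_j\cap\Pi_k$ *stray*. Each primitive vector $\zeta$ on a stray line satisfies
$$W_\zeta:=|x(\zeta)|\ge2,\qquad y(\zeta)\not\equiv\pm1\pmod{W_\zeta}.\tag{3}$$

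### 4.2 The lattice and the rows

The open set
$$O=\{w\in\mathbb R^3:|w|<1,\ -\tfrac14<\beta_j(w)<-\tfrac18\text{ for all }j\}$$
contains $(0,0,-3/16)$. Choose an odd prime $p$ and $\theta'\in\frac1p\mathbb Z^3$ such that:

- $\mathbb Z^3+\mathbb Z\theta'$ meets every translate of $O$;
- $\beta_j(\theta')\notin\mathbb Z$ for every $j$.

Both conditions hold for every sufficiently close approximation to a vector whose multiples are dense modulo $\mathbb Z^3$. Put $e=(\frac12,0,0)$ and $\theta=\theta'+e$, and define the rank-four lattice
$$\Lambda=\{(z,t):t\in\mathbb Z,\ z\in\mathbb Z^3+t\theta\}.$$
We identify its level $t=0$ with $\mathbb Z^3$. Since $\beta_j(e)\in\mathbb Z$, the following hold:

**(L1)** For $(z,t)\in\Lambda$ we have $\beta_j(z)\in\frac1p\mathbb Z$. If $\beta_j(z)=0$, then $p\mid t$.

**(L2)** Every translate of $O$ contains a point $z$ with $(z,t)\in\Lambda$ for some $-2p\le t<0$.

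**(L3)** $(z,-p)\in\Lambda$ for all $z\in e+\mathbb Z^3$.

Let $D$ be a positive common multiple of $24$, $p$ and all the numbers $2W_\zeta$. Take the rows
$$\beta_j,\qquad -D\beta_j+x+t/p,\qquad -D\beta_j-x+t/p\qquad(j\in J),\tag{4}$$
and the rows
$$-t,\qquad \pm x-2t,\qquad\pm y-2t,\qquad\pm(x+y)-2t.\tag{5}$$

The form $t$ is a positive combination of the three rows (4) for any $j$. Apply Lemma 4 with $\tau=t$ and $\Omega=\{g(z)+\mu t:\mu>|g|\}$. We obtain a homogeneous toric ideal $I_A$ of codimension four.

Every row other than those in (4) lies in $-\Omega$. Such a row does not decrease when we move from $(z,0)$ to $(z+w,t)$ with $|w|<1$ and $t\le-1$.

**Lemma 5.** *Let $j\in J$. The three points of $\Pi_j$ above $(0,0),(1,0),(0,1)$ form a fiber, and so does each pair of them.*

*Proof.* Let $Y$ be one of these sets, and let $(z,t)\in H(Y)\cap\Lambda$. Then $t\le0$ and $\beta_j(z)\ge0$. Since $x$ varies by at most 1 on $Y$, adding the last two inequalities from (4) gives
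$$-2D\beta_j(z)+2t/p\ge-1.$$
Hence $\beta_j(z)<1/p$ and $t>-p$. By (L1), $\beta_j(z)=0$ and $t=0$. The rows (5) now force $z\in Y$. ∎

The *bottom* of a fiber is its set of points with smallest $t$. After a translation, it is the set of integer points of a convex subset of $\mathbb R^3$.

**Lemma 6.** *Every bottom $Y$ lies in a translate of some $\Pi_j$. If $Y$ is not collinear, no two of its points differ by a nonzero vector on a stray line.*

*Proof.* Translate $Y$ to level zero. Then $H(Y)$ has no lattice point with $t<0$.

Suppose no $\beta_j$ is constant on $Y$. Let $z$ be the centroid of at most four points of $Y$ that affinely span it. Then $\beta_j(z)\ge\min_Y\beta_j+\frac14$ for every $j$.

By (L2) there is a lattice point $(z+w,t)$ with $w\in O$ and $-2p\le t<0$. It satisfies the hull inequalities for the rows $\beta_j$. On moving from $(z,0)$ to this point, each of the other rows in (4) changes by at least $D/8-1-2\ge0$. The remaining rows do not decrease either. So $(z+w,t)\in H(Y)$, a contradiction.

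For the second assertion, we may assume $Y\subset\Pi_j$. Suppose $Y$ is not collinear and has a stray difference. Then $Y$ contains two points differing by a primitive stray vector $\zeta$. Choose a third point of $Y$ giving a triangle of smallest positive area. This triangle is unimodular in $\Pi_j\cap\mathbb Z^3$.

One of its edge vectors $d$ has $(x(d),y(d))\equiv(1,0)\pmod2$. Since $f_j$ has even coefficients, the midpoint $z$ of this edge lies in $e+\mathbb Z^3$. By (L3), $(z,-p)\in\Lambda$.

We claim that $|b(d)|\ge2$ for every form $b=-D\beta_k\pm x$ with $k\in J$. Write $W=W_\zeta$.

- If $d=\pm\zeta$, then $|b(d)|$ either equals $W$ or is at least $D-W$. Both are at least 2.
- Otherwise, unimodularity gives $x(d)y(\zeta)\equiv\pm1\pmod W$. Also $b(d)\equiv\pm x(d)\pmod W$. So (3) excludes $b(d)\in\{0,\pm1\}$.

This proves the claim, and hence $b(z)-1\ge\min_Yb$. Thus $(z,-p)$ satisfies the hull inequalities for the last two rows in (4), for every $k$. It satisfies all the others because $z\in\operatorname{conv}Y$. Therefore $(z,-p)\in H(Y)$, a contradiction. ∎

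### 4.3 An $A$-graded ideal for each coloring

Fix an admissible coloring $\chi$, and put $w_P=\chi(P)v_P$. If $P$ is the minority of $j=\{P,Q,R\}$, then
$$w_P=w_Q+w_R.\tag{6}$$
So there is a linear form $c_j$ on $\Pi_j$ that is positive on these three vectors and injective on $\Pi_j\cap\mathbb Z^3$.

Orient each rational line through the origin of $\mathbb R^3$ as follows. If it lies in some $\Pi_j$ and is not stray, orient it by $c_j$. Otherwise orient it arbitrarily. This is consistent: a nonstray line lying in two planes is $\mathbb Rv_P$ for a common point $P$ of the two triples, and both forms are positive on $w_P$.

For distinct points $\alpha,\alpha'\in\Lambda$, say that $\alpha$ *beats* $\alpha'$ if either

- $t(\alpha)<t(\alpha')$, or
- $t(\alpha)=t(\alpha')$ and $\alpha'-\alpha$ is positively oriented.

This relation is translation invariant. By Lemma 6, it restricts to a linear order on every bottom. Hence every fiber has exactly one unbeaten point.

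Let $M_\chi$ be the span of the monomials that are beaten within their fibers. Translation invariance makes $M_\chi$ an ideal. It omits exactly one monomial in each degree, so it is $A$-graded.

### 4.4 Separating the components

By Lemma 5, $\{0,w_P\}$ is a fiber. Let $m_P$ and $m'_P$ be the coprime monomials corresponding to $0$ and $w_P$. They are the only monomials of their degree.

Let $Z_\chi\subset\mathrm{Hilb}_A$ be the closed set of ideals containing every $m'_P$. It contains $M_\chi$ and does not contain $I_A$. The sets $Z_\chi$ for different colorings are disjoint. It remains to show that $Z_\chi$ is open.

Let $U\supset Z_\chi$ be the open subscheme on which each $m_P$ generates the universal quotient in its degree. On $U$ there are regular functions $\lambda_P$ such that $m'_P=\lambda_Pm_P$ in this quotient.

Suppose $P$ is the minority of $\{P,Q,R\}$. By Lemma 5 and (6), after possibly exchanging $Q$ and $R$, the set $\{0,w_Q,w_P\}$ is a fiber. Its three monomials $n_0,n_1,n_2$ satisfy
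$$n_1=\lambda_Qn_0,\qquad n_2=\lambda_Rn_1,\qquad n_2=\lambda_Pn_0.$$
Thus $n_0$ generates the quotient in this degree. That quotient is locally free of rank one, so
$$\lambda_P=\lambda_Q\lambda_R.$$

Every point is the minority of some triple. Therefore the ideal sheaf $\mathfrak a$ generated by all the $\lambda_P$ satisfies $\mathfrak a=\mathfrak a^2$. By Nakayama's lemma, $\mathfrak a$ vanishes in a neighborhood of its zero set $Z_\chi$. Hence $Z_\chi$ is open.

We have found $2^m$ disjoint nonempty open and closed subsets, none containing $I_A$. ∎

## 5. Proof of Theorem 3

### 5.1 Construction

Start with a basis $x_0,x_1,x_2$ of $\mathbb Z^3$, and set
$$x_{k+1}=M_kx_k+N_kx_{k-1}-x_{k-2}\qquad(2\le k\le m),$$
with integers $M_k\ge0$ and $N_k\ge3$. Any three consecutive vectors form a basis. Put $y_k=x_k-x_{k-1}$ and $\xi_k=(-1)^kx_k$. Then
$$\xi_{k+1}=N_k\xi_{k-1}-M_k\xi_k+\xi_{k-2}.$$

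Define a linear map $p=(p_1,p_2):\mathbb Z^3\to\mathbb Z^2$ by
$$p(x_0)=(0,0),\qquad p(x_1)=(1,0),\qquad p(x_2)=(1,1).$$
Let $s$ and $s'$ be the forms with values $(0,0,-1)$ and $(1,0,0)$, respectively, on $(x_{m-1},x_m,x_{m+1})$. For either form $\sigma$, write $\sigma_k=\sigma(x_k)$. Downward induction in the recurrence gives
$$\sigma_0\ge\dots\ge\sigma_m=0\ge\sigma_{m+1},\qquad \sigma_{m-2}>0,\qquad\sigma_{k-2}\ge(N_k-1)\sigma_{k-1}.\tag{7}$$
Applied to $s$ for an initial segment of the sequence, this also shows that $\operatorname{span}(x_{k-1},x_k)$ contains no earlier $x_j$.

Let $B_k$ be the set of integer combinations of $x_0,x_1,y_2$ with coefficients of absolute value at most $1+\|p(x_k)\|_\infty$. Let $R_k$ be the largest absolute coordinate of $z$ or $x_k-z$, for $z\in B_k$, in the basis $(x_{k-1},x_k,x_{k+1})$.

**Lemma 7.** *The parameters can be chosen, with all coordinates bounded by $2^{2^{O(q)}}$, so that:*

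1. *$p(x_{k+1})>p(x_k)$ in both coordinates for $k\ge2$;*
2. *$N_{k+1},N_{k+2}>2R_k+1$ for $2\le k\le m-2$;*
3. *$K=\operatorname{cone}(\xi_0,\dots,\xi_{m+1})$ is pointed and has at least $q+5$ extreme rays;*
4. *$p(x_m)$ is primitive.*

*Proof.* Write $K_k=\operatorname{cone}(\xi_0,\dots,\xi_k)$. Begin with $M_2=2$ and $N_2=3$. The cone $K_3$ is pointed, because the form equal to 1 on $\xi_0,\xi_1,\xi_2$ is positive on $\xi_3$. At every later step, conditions 1 and 2 only require $N_k$ to be large in terms of $x_0,\dots,x_k$.

An *idle step* has $M_k=0$ and leaves the cone unchanged. After four idle steps, the last two vectors are strictly positive combinations of a basis in the cone, so both are interior.

When $\xi_{k-1}$ and $\xi_k$ are interior, we can add an extreme ray. Among the primitive inner facet normals $f$ of $K_k$, let $f_*$ minimize $t_f=f(\xi_{k-1})/f(\xi_k)$. The minimizer is unique. Otherwise $\xi_{k-1}-t_{f_*}\xi_k$ would span an extreme ray, putting an earlier $\xi_j$ in $\operatorname{span}(\xi_{k-1},\xi_k)$.

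Take $N_k$ large, and let $M_k$ be the least integer for which $f_*(\xi_{k+1})<0$. Then $M_k=N_kt_{f_*}+O(1)$, so $f(\xi_{k+1})>0$ for every other $f$. The new vector lies beyond exactly one facet and strictly beneath the others. Hence $K_{k+1}$ is pointed and has one more extreme ray. Repeat these five steps until condition 3 holds.

Now take four more idle steps, and let $m-1$ be the last index reached. The vectors $p(x_{m-3}),p(x_{m-2}),p(x_{m-1})$ generate $\mathbb Z^2$. So we can choose $M_{m-1}\in\{0,1\}$ such that
$$P=p(x_{m-2}),\qquad Q=M_{m-1}p(x_{m-1})-p(x_{m-3})$$
are independent. For the same reason, no prime divides both $P$ and $Q$.

A prime dividing $p(x_m)=N_{m-1}P+Q$ must divide $\det(P,Q)$. The Chinese remainder theorem therefore gives a residue class of $N_{m-1}$ modulo this determinant for which $p(x_m)$ is primitive. Choose $N_{m-1}$ large in this class. Since $\xi_{m-2}$ is interior, the cone is unchanged. Finish with an idle step.

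There are $O(q)$ steps. At each step, the facet normals, the reciprocals of the gaps $t_f-t_{f_*}$, and all other thresholds are bounded by a fixed polynomial in the largest coordinate so far. This gives the size bound. ∎

Consider the linear relation among $p_1,p_2,s,s'$. Evaluating it at $x_m$ and at $x_0$ shows that, in each of the pairs $(p_1,p_2)$ and $(s,s')$, the two coefficients have opposite signs or both vanish. Since each pair is independent, no coefficient vanishes. For a suitable ordering $\{\sigma,\sigma'\}=\{s,s'\}$, the four rows
$$-p_1,\quad p_2,\quad\sigma,\quad-\sigma'$$
therefore satisfy a relation with positive integer coefficients $a_1,\dots,a_4\le2^{2^{O(q)}}$.

The forms $s,s'$ are a basis of the integral forms vanishing on $x_m$, and $p(x_m)$ is primitive. So the rows generate $(\mathbb Z^3)^*$ and identify $\mathbb Z^3$ with $\ker_{\mathbb Z}(a_1,\dots,a_4)$.

### 5.2 The cone $K^\vee$ lies in one Gröbner cone

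Fix $c\in\operatorname{int}K^\vee$. Both $c(x_k)$ and $c(y_k)$ have sign $(-1)^k$. Call a cone *good* if it is generated by a lattice basis such that:

- $c$ is nonzero on each generator;
- each of $p_1,p_2,s,s'$ has weakly constant sign on the generators.

We show that good cones cover the plane $c^\perp$. For vectors $u,v$ with opposite $c$-signs, let $\rho(u,v)$ be the ray $\operatorname{cone}(u,v)\cap c^\perp$. A good cone *joins* any two such rays that it contains.

**First stage.** The triples $(x_{k-1},x_k,x_{k+1})$ for $1\le k\le m$ generate good cones. They join $\rho(x_0,x_1)$ to $\rho(x_m,x_{m+1})=\rho(x_m,y_{m+1})$.

**Second stage.** Let $\mathcal N=\{p\ge0,\ s\le0,\ s'\le0\}$. It contains $x_m$ and all the $y_k$. The good triple $(x_m,y_m,y_{m+1})$ takes us to $\rho(y_m,y_{m+1})$.

For $1\le k\le m-1$, we next join $\rho(y_k,y_{k+1})$ to $\rho(y_{k+1},y_{k+2})$. Write $M=M_{k+1}$ and $N=N_{k+1}$, and form a sequence starting at $y_k$:

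- If $M=0$, take $ax_k-x_{k-1}$ for $a=1,\dots,N-1$. The last term is $y_{k+1}+y_{k+2}$.
- If $M\ge1$, take $ax_k-x_{k-1}$ for $a=1,\dots,N$, followed by $x_{k+2}-ix_{k+1}$ for $i=M-1,\dots,1$. The last term is $y_{k+2}$.

Every term has $c$-sign $(-1)^k$. All four forms $p_1,p_2,s,s'$ are nondecreasing along the sequence, and both ends lie in $\mathcal N$. So every term lies in $\mathcal N$.

Modulo $y_{k+1}$, consecutive terms have the form $ax_k-x_{k-1}$ and $(a+1)x_k-x_{k-1}$. Together with $y_{k+1}$ they therefore generate a good cone. These cones give the required connection, and we reach $\rho(y_1,y_2)$.

**Third stage.** The good triples $(y_1,y_2,-x_0)$ and $(y_2,-x_0,-x_1)$ take us to $-\rho(x_0,x_1)$.

We have joined a ray of $c^\perp$ to its negative. Negatives of good cones are good, so good cones cover $c^\perp$.

Now suppose that $y$ and $y+z$, with $z\ne0$, both minimize $c$ on a fiber. Write $z$ as a nonnegative integer combination of the generators of a good cone. Some generator $g$ that occurs has $c(g)<0$. The sign condition gives $g\in H(0,z)$, so $y+g$ lies in the fiber. This is a contradiction.

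Hence every $c\in\operatorname{int}K^\vee$ is generic. By connectedness, all these forms have the same minimizers. So $K^\vee$ lies in a single Gröbner cone $C$.

### 5.3 The facets of $K^\vee$ give facets of $C$

Let $\xi_k$ span an extreme ray of $K$, with $2\le k\le m-2$. There are at least $q$ such rays. Let $c$ lie in the relative interior of the corresponding facet of $K^\vee$, so that $c(x_k)=0$. We show that both $0$ and $x_k$ minimize $c$ on the lattice points of $H(0,x_k)$.

Otherwise there is a lattice vector $z$ with $c(z)<0$ and
$$p_1(z)\le p_1(x_k),\qquad p_2(z)\ge0,\qquad\sigma(z)\ge0,\qquad\sigma'(x_k-z)\ge0.$$
Write $c=\lambda\sigma-\alpha p_1+\beta p_2$. Evaluating at $x_0,x_1,y_2$ and using (7) gives $\lambda>0$, $\alpha>0$ and $\beta>\lambda(\sigma_1-\sigma_2)\ge\lambda\sigma_k$. Therefore
$$0\le\lambda\sigma(z)+\beta p_2(z)<\alpha p_1(z)\le\alpha p_1(x_k)<\beta\,(1+p_2(x_k)).$$
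It follows that $0\le p(z)\le p(x_k)$.

Write $z=z_0x_0+p_1(z)x_1+p_2(z)y_2$. The inequalities for $\sigma$ and $\sigma'$, together with (7), give $-p_1(x_k)\le z_0\le1+p_2(x_k)$. Thus $z\in B_k$.

By (7) and Lemma 7,
$$\sigma_{k-1}>2R_k\sigma_k,\qquad\sigma_k>R_k\sigma_{k+1}\ge0,$$
and the same holds for $\sigma'$. Let $(\gamma_1,\gamma_2,\gamma_3)$ be the coordinates of $z$ in the basis $(x_{k-1},x_k,x_{k+1})$. The inequalities $\sigma(z)\ge0$ and $\sigma'(x_k-z)\ge0$ now force
$$(0,0)\le_{\rm lex}(\gamma_1,\gamma_2)\le_{\rm lex}(0,1).$$
So $z$ or $x_k-z$ is an integer multiple of $x_{k+1}$. Its image under $p$ lies between $0$ and $p(x_k)<p(x_{k+1})$, so the multiple is zero. Then $c(z)=0$, a contradiction.

Thus $c$ is not generic, and this facet of $K^\vee$ lies in the boundary of $C$. Distinct facets of $K^\vee$ span distinct planes, so $C$ has at least $q$ facets. ∎
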